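# A short proof that singularities of convex hypersurfaces of constant curvature propagate along faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Smith proved that the singular set of a limit of convex hypersurfaces of constant $K$-curvature in hyperbolic space is a union of faces of a convex hull, for every convex curvature function $K$. We give a short proof. The Sheng–Urbas–Wang estimate is replaced by a localized form of Hilbert's lemma, which follows from one exact identity. It also gives an explicit curvature bound, independent of $K$ and of the dimension.

## 1. The theorem, previous work, and what is new

Let $\Gamma=(0,\infty)^m$. A *convex curvature function* is a function $K\in C^0(\overline\Gamma)\cap C^\infty(\Gamma)$ that is symmetric, concave and homogeneous of degree one, with
$$K(1,\dots,1)=1,\qquad K>0 \text{ and } \partial_iK>0 \text{ in }\Gamma,\qquad K=0\text{ on }\partial\Gamma .$$
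Fix such a $K$ and a number $\kappa>0$. A smooth hypersurface in $\mathbb H=\mathbb H^{m+1}$ has *$K$-curvature $\kappa$* if its principal curvatures satisfy $\lambda_1\ge\dots\ge\lambda_m>0$ and $K(\lambda)=\kappa$.

We use the hyperboloid model $\mathbb H\subset\mathbb R^{m+1,1}$ for computations and the Klein model for convexity. They are related by $x=(y,1)/\sqrt{1-|y|^2}$. In the Klein model, $\mathbb H\cup\partial_\infty\mathbb H$ is the closed unit ball of $\mathbb R^{m+1}$, and segments, hyperplanes and convex hulls are the Euclidean ones. Closures and boundaries are taken in this model, so they may contain ideal points.

A *convex body* is a closed convex subset of the closed ball with nonempty interior. For a closed set $Y$, let $\operatorname{Faces}(Y)$ consist of the sets $H\cap\operatorname{Hull}(Y)$, where $H$ is a supporting hyperplane of $\operatorname{Hull}(Y)$ at a point not in $Y$.

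Let $\Omega\subset\mathbb H$ be open and let $X$ be a convex body. A point of $\partial X\cap\Omega$ is *regular* if $\partial X$ is smooth and has $K$-curvature $\kappa$ near it. The remaining points of $\partial X\cap\Omega$ form the singular set $\operatorname{Sing}(X,\Omega)$. Let $\operatorname{Conv}^o_\kappa(\Omega)$ be the set of convex bodies with no singular points in $\Omega$.

**Theorem 1** (Smith [14, Theorem 1.1]). *Let $\Omega\subset\mathbb H$ be open and convex. Let the convex body $X$ be a Hausdorff limit of bodies $X_n\in\operatorname{Conv}^o_\kappa(\Omega)$. Then there are a closed set $Y\subset\partial X\cap\partial\Omega$ and a family $\mathcal F\subset\operatorname{Faces}(Y)$ such that*
$$\operatorname{Sing}(X,\Omega)=\bigcup_{F\in\mathcal F}F\cap\Omega .$$

This covers every convex body in the topological boundary of $\operatorname{Conv}^o_\kappa(\Omega)$, which is the hypothesis in [14].

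### Previous work

For Monge–Ampère equations, results of this kind go back to Pogorelov [11] and Caffarelli [4]. See [15] for Gauss curvature. For general curvature functions, the basic interior estimate is due to Sheng, Urbas and Wang [13]. Related estimates were proved by Gerhardt [6] and, in hyperbolic space, by Guan, Spruck and Xiao [9].

The only earlier proof of Theorem 1 that I know is Smith's. It adapts [13], using a test function
$$\log\lambda_1+\alpha\log f(x)-\log\hat f(\nu),\qquad \alpha>2,$$
where $\nu$ is the unit normal. The arguments in [6, 9, 13, 14] have a common structure. They require a transversality condition on $\nu$, and they use the formula of Andrews and Gerhardt for the second derivative of a function of eigenvalues (see [1, 6]). They then absorb unfavourable gradient terms by splitting into cases and tuning parameters.

### What is new

We use instead the test function
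$$\Phi=\lambda_1\langle a,x\rangle-\langle a,\nu\rangle,\qquad a\in\mathbb R^{m+1,1}.$$
Geometrically, $\Phi$ is the largest principal curvature measured in the conformal metric $\langle a,x\rangle^{-2}g_{\mathbb H}$. For this function the gradient terms cancel exactly, and a positive interior maximum must be an umbilic point. This gives the following estimate.

**Theorem 2.** *Let $\Sigma\subset\mathbb H$ be a smooth hypersurface without boundary, of $K$-curvature $\kappa$. Let $d$ be the signed distance to a totally geodesic hyperplane. Suppose that the cap $C=\Sigma\cap\{d\ge0\}$ is compact and that $d\le d_0$ on $C$. Then*
$$\lambda_1\sinh d\ \le\ \kappa\sinh d_0+2\cosh d_0\qquad\text{on }C.$$

The proof has no parameters, error terms or splitting of indices. It needs no transversality condition and differentiates no eigenvalue. Only the first derivatives of $K$, at a single point, appear.

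Theorem 1 then follows by looking at extreme points, as in [4]. This replaces the results on supporting normals and the local geodesic property that [14] imports from [15].

Some antecedents of the method deserve credit. Showing that an extremum is umbilic is the idea of Hilbert's lemma [10], and it is also used by Brendle, Choi and Daskalopoulos [3]. For null $a$, the first-order analogue $\kappa\langle a,x\rangle-\langle a,\nu\rangle$ of $\Phi$ appears in a gradient estimate of Guan and Spruck ([8]; see [9, §2]).

### Standard results used

Besides the Gauss and Codazzi equations, we use the following.

**(A) Convexity.** In $\mathbb R^N$, the hull of a compact set is compact, and a point outside a compact convex set is strictly separated from it by a hyperplane. A compact convex set is the hull of its extreme points (Minkowski). See [12, Chapter 1]. A doubly stochastic matrix is a convex combination of permutation matrices (Birkhoff).

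**(B) Functions of eigenvalues.** On the cone $\mathrm{Sym}^+$ of positive definite symmetric matrices, the function $K(M):=K(\lambda(M))$ is smooth and concave, with positive definite derivative [2, 5].

**(C) Evans–Krylov and Schauder estimates** [7, Theorem 17.14 and Chapter 6]. Let $O\subset\mathbb R^{2m+1}$ be open. Let $G$ be smooth on $O\times \mathrm{Sym}^+$, and concave with positive definite derivative in the matrix variable. Consider smooth solutions of $G(z,u,Du,D^2u)=\kappa$ on a ball, whose 2-jets lie in a fixed compact subset of $O\times\mathrm{Sym}^+$. These satisfy uniform $C^k$ bounds, for every $k$, on each smaller concentric ball.

Facts (B) and (C) serve only to pass from a curvature bound to smooth convergence. This is the step called "elliptic regularity" in [14].

## 2. The curvature estimate

Let $\Sigma\subset\mathbb H$ have $K$-curvature $\kappa$. Write $x$ for its position vector, $\nu$ for its unit normal, $g$ for its metric, and $A=\langle d\nu,dx\rangle>0$ for its second fundamental form. Fix $a\in\mathbb R^{m+1,1}$ and set
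$$f=\langle a,x\rangle,\qquad h=\langle a,\nu\rangle,\qquad \Phi=f\lambda_1-h .$$

**Lemma 3** (localized Hilbert lemma). *If $\Phi$ has a local maximum at $p$, with $f(p)>0$ and $\Phi(p)>0$, then all principal curvatures at $p$ equal $\kappa$.*

*Proof.* In this proof, $\lambda_k$ denotes the $k$-th principal curvature at $p$, and $e_1,\dots,e_m$ is a corresponding orthonormal eigenbasis. We write $f_k$, $f_{kk}$, $A_{ijk}$, $A_{ijkl}$ and so on for covariant derivatives at $p$. There is no summation convention. Define constants
$$\delta_k=\lambda_1-\lambda_k\ge0,\qquad w_k=f_k/f(p),\qquad \mu_k=\partial_kK(\lambda)>0 .$$

By the Codazzi equation, $A_{ijk}$ is totally symmetric. The identities $\nabla^2x=g\,x-A\,\nu$ and $\nabla h=A\nabla f$ give
$$h_k=\lambda_kf_k,\qquad f_{kk}=f-\lambda_kh,\qquad h_{kk}=\lambda_kf_{kk}+\sum_jf_jA_{kkj}. \tag{1}$$
For $k>1$, the plane $e_1\wedge e_k$ has sectional curvature $\lambda_1\lambda_k-1$. The Codazzi equation and the Ricci identity therefore give the usual commutation formula
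$$A_{11kk}=A_{kk11}+\delta_k(\lambda_1\lambda_k-1). \tag{2}$$

**A rotating frame.** Extend the $e_k$ by parallel transport along geodesics from $p$, and let $t$ be the normal coordinate in the direction $e_1$. Let $R$ be the skew-symmetric endomorphism, constant in this frame, given by
$$Re_k=w_ke_1\quad(k>1),\qquad Re_1=-\sum_{k>1}w_ke_k .$$
Then $E_k=\exp(tR)e_k$ is a smooth orthonormal frame near $p$. Put $q_k=A(E_k,E_k)$.

To differentiate $q_k$ at $p$, write $q_k=\lambda_k+(A-\lambda_kg)(E_k,E_k)$ and note that $e_k$ lies in the kernel of $A-\lambda_kg$ at $p$. This gives $(q_k)_j=A_{kkj}$ for all $j,k$. Now let $k>1$. The frame is parallel along the geodesic in the direction $e_k$, while $\nabla_{e_1}E_k=w_ke_1$ at $p$. Hence
$$(q_1)_{kk}=A_{11kk},\qquad (q_k)_{11}=A_{kk11}+4w_kA_{11k}+2\delta_kw_k^2\qquad(k>1). \tag{3}$$

**A maximum and a minimum.** Consider the smooth functions
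$$\phi=fq_1-h,\qquad \psi=\sum_k\mu_kq_k .$$
Near $p$ we have $\phi\le\Phi$, with equality at $p$. So $\phi$ has a local maximum at $p$.

At each point, $q=(q_1,\dots,q_m)$ is the diagonal of $A$ in an orthonormal basis. It is thus obtained from the vector of principal curvatures at that point by applying a doubly stochastic matrix $(Q_{ij}^2)$, with $Q$ orthogonal. Since $K$ is symmetric and concave, Birkhoff's theorem gives $K(q)\ge\kappa$. By concavity again,
$$\psi-\psi(p)=\sum_k\mu_k(q_k-\lambda_k)\ \ge\ K(q)-\kappa\ \ge\ 0 .$$
So $\psi$ has a local minimum at $p$.

**The identity.** By (1), the condition $\phi_k=0$ reads
$$A_{11k}=-\delta_kw_k. \tag{4}$$
Combining (2), (3) and (4), we obtain
$$(q_1)_{kk}=(q_k)_{11}+\delta_k\,(\lambda_1\lambda_k-1+2w_k^2) \tag{5}$$
for $k>1$. This also holds trivially for $k=1$, since $\delta_1=0$. Using (1) and (4), and then (5), we find for every $k$ that
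$$
\begin{aligned}
\phi_{kk}&=f\,(q_1)_{kk}+2f_kA_{11k}+\lambda_1f_{kk}-h_{kk}\\
&=f\,(q_1)_{kk}+\delta_k\,(-2fw_k^2+f-\lambda_kh)-\sum_jf_j\,(q_k)_j\\
&=f\,(q_k)_{11}-\sum_jf_j\,(q_k)_j+\Phi\,\lambda_k\delta_k .
\end{aligned}
$$
Multiply by $\mu_k$ and sum. At $p$,
$$\sum_k\mu_k\phi_{kk}\;=\;f\,\psi_{11}-\sum_jf_j\psi_j+\Phi\sum_k\mu_k\lambda_k\delta_k . \tag{6}$$

The left side is nonpositive because $\phi$ has a maximum. We have $\psi_j=0$ and $\psi_{11}\ge0$ because $\psi$ has a minimum. Since $f$, $\Phi$, $\mu_k$ and $\lambda_k$ are positive, every $\delta_k$ vanishes. Thus $p$ is umbilic, and $\kappa=K(\lambda_1,\dots,\lambda_1)=\lambda_1$. ∎

**Proof of Theorem 2.** Choose $a$ with $\langle a,a\rangle=1$ and $f=\sinh d$. The orthogonal decomposition $a=-fx+h\nu+\nabla f$ gives $h^2\le1+f^2$, that is, $|h|\le\cosh d$.

Let $p$ maximize the continuous function $\Phi$ on $C$. By Lemma 3, either $\Phi(p)\le0$, or $f(p)=0$, or $\lambda_1(p)=\kappa$. Each of these implies $\Phi(p)\le\kappa\sinh d_0+\cosh d_0$. Hence, on $C$,
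$$\lambda_1\sinh d=\Phi+h\le\kappa\sinh d_0+2\cosh d_0 .\qquad∎$$

## 3. Extreme points are regular

From now on we work in the Klein model, with $X_n\to X$ as in Theorem 1.

**Lemma 4.** *Every extreme point $p$ of $X$ that lies in $\Omega$ is regular.*

*Proof.* **Cutting off a cap.** Choose an open ball $U$ about $p$ with $\overline U\subset\Omega$ and $X\not\subset U$. Since $p$ is extreme, it does not belong to the compact set $\operatorname{Hull}(X\setminus U)$. So there is a closed half-space $V$, with $p$ in its interior, such that $X\cap V\subset U$. The hyperplane $\partial V$ strictly separates two points of $X$, so it meets $\mathbb H$. Let $d$ be the signed hyperbolic distance to it, positive at $p$.

By Hausdorff convergence, $X_n\cap V\subset U$ for large $n$. Thus $\partial X_n\cap V$ is a compact cap of the smooth hypersurface $\partial X_n\cap\Omega$, and Theorem 2 applies with $d_0=\max_{\overline U}d$. It bounds the principal curvatures of $\partial X_n$ in
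$$W=U\cap\{d>d(p)/2\}$$
by a constant $\Lambda$ independent of $n$. They therefore lie in the set
$$L=\{\lambda\in[0,\Lambda]^m:K(\lambda)=\kappa\}.$$
This is a compact subset of $\Gamma$, because $K$ is continuous on $\overline\Gamma$ and vanishes on $\partial\Gamma$.

**Passing to the limit.** Choose Euclidean coordinates $(z,s)\in\mathbb R^m\times\mathbb R$ in which $p=(0,0)$ and some point $(0,b)$, with $b>0$, is interior to $X$. Every compact subset of the interior of $X$ lies in $X_n$ for large $n$. So, on a small ball $B$ about $0\in\mathbb R^m$, the functions
$$u_n(z)=\min\{s:(z,s)\in X_n\},\qquad u(z)=\min\{s:(z,s)\in X\}$$
are defined, convex and uniformly bounded, and $u_n\to u$ pointwise. Near $p$, the boundary $\partial X$ is the graph of $u$.

After shrinking $B$, convexity makes the $u_n$ uniformly Lipschitz and the convergence uniform, and we may assume that their graphs lie in $W$. These Lipschitz graphs are pieces of smooth hypersurfaces, so the $u_n$ are smooth.

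For a graph $s=v(z)$ with its downward normal, the hyperbolic fundamental forms have the form
$$g=g(z,v,Dv),\qquad A=\omega(z,v,Dv)\,D^2v,$$
with $g>0$ and $\omega>0$ smooth in their arguments. Indeed, $x=(y,1)/\sqrt{1-|y|^2}$, and $\nu$ is orthogonal to $(y,1)$ and to each $(\partial_iy,0)$. So only the term containing $\partial_i\partial_jy$ contributes to $A_{ij}=-\langle\partial_i\partial_jx,\nu\rangle$.

Hence each $u_n$ solves
$$K\big(\omega\,g^{-1/2}\,D^2u_n\,g^{-1/2}\big)=\kappa .$$
By (B), this equation has the form required in (C). The 1-jets of the $u_n$ lie in a fixed compact set and the principal curvatures lie in $L$. Therefore $D^2u_n$ stays in a compact subset of $\mathrm{Sym}^+$. By (C) and the Arzelà–Ascoli theorem, $u_n\to u$ smoothly near $0$. So $u$ is smooth and solves the same equation there, and $p$ is regular. ∎

## 4. Proof of Theorem 1

Put $S=\operatorname{Sing}(X,\Omega)$ and $Y=\overline S\setminus\Omega$. Then $Y$ is a closed subset of $\partial X\cap\partial\Omega$. Given $p\in S$, choose a supporting hyperplane $H$ of $X$ at $p$, and consider the compact convex set
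$$F=H\cap X\cap\overline\Omega\ \ni\ p .$$
It suffices to prove that $F\cap\Omega\subset S$ and $F\in\operatorname{Faces}(Y)$. We can then take $\mathcal F$ to be the family of all these sets, which is empty if $S$ is empty.

**(i) $F\cap\Omega\subset S$ and $F\setminus\Omega\subset Y$.** Let $y\in F$ with $y\neq p$. The geodesic segment $[p,y]$ lies in $H\cap X\subset\partial X$. It contains no regular point, since the second fundamental form is positive definite at regular points. Thus $[p,y]\cap\Omega\subset S$, which proves the first inclusion. Since $\Omega$ is open and convex, $[p,y)\subset\Omega$. Hence $y\in\overline S$, which proves the second.

**(ii) $F$ has no extreme point in $\Omega$.** Let $y\in F\cap\Omega$. By (i), $y$ is singular. By Lemma 4, it is the midpoint of a nondegenerate segment in $X$. This segment lies in $H$, because $H$ supports $X$ at $y$. After shortening, it also lies in $\Omega$, and hence in $F$.

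By (i) and (ii), all extreme points of $F$ lie in $Y$. Minkowski's theorem gives $F\subset\operatorname{Hull}(Y)$. Also $\operatorname{Hull}(Y)\subset X\cap\overline\Omega$, since the latter set is convex and contains $Y$. Intersecting with $H$, we obtain
$$F=H\cap\operatorname{Hull}(Y).$$
Finally, $p\in\operatorname{Hull}(Y)\subset X$, so $H$ supports $\operatorname{Hull}(Y)$ at the point $p\notin Y$. Thus $F\in\operatorname{Faces}(Y)$. ∎
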